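# The Complexity of Fixed-Position Labeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each point of a map must receive a unit square label that touches or covers it, in one of finitely many prescribed positions. We determine the complexity of this problem for every set of positions. It is easy when there are at most two positions, or when they all lie on a horizontal or vertical line; in every other case it is NP-complete. We also show that the METAFONT labeling problem of Knuth and Raghunathan remains NP-complete when one of its four directions is withdrawn.

---

A rule for placing labels on a map can be described by a finite nonempty set $S$ of rational points in the square $[-\frac12,\frac12]^2$. Each rule raises a question that we shall call LABEL($S$): Given distinct rational points $p_1,\ldots,p_n$, are there *positions* $s_1,\ldots,s_n\in S$ such that the open axis-parallel unit squares centered at the points $p_j+s_j$ are pairwise disjoint? The restriction on $S$ says precisely that a label touches or covers its point. Congruent rectangular labels reduce to squares if we stretch one axis.

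For example, a point might be required to lie at the middle of a side of its label. Knuth and Raghunathan [8] met this rule as a special case of their problem of compatible representatives. In their version, called MFL, the $p_j$ are integer points, and we seek integer centers $q_j$ for $2\times2$ labels such that
$$|q_j-p_j|=1,\qquad |q_j-p_k|>1,\qquad |q_j-q_k|\ge2\qquad(j\ne k).$$
They proved that MFL is NP-complete.

Formann and Wagner [4] proved the same for the rule that puts each point at one of the four corners of its label. Related hardness results are due to Kato and Imai [7] and to Marks and Shieber [12]. (I know [7] only from citations; it may well cover a particular rule with three positions.) Van Kreveld, Strijk, and Wolff [9] treated labels that slide around their points, and Fiala, Kratochvíl, and Proskurowski [3] treated centers that range over whole squares or disks.

These results concern particular rules. Our main result settles all fixed-position rules at once.

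> **(A)** *If $S$ has at most two elements, or lies on a horizontal or vertical line, then* LABEL($S$) *is solvable in polynomial time. For every other $S$ it is NP-complete.*

The problem MFL has an extra condition and a very coarse grid, so it needs a separate argument. Think of $q_j-p_j$ as an arrow at $p_j$.

> **(B)** *It is NP-hard to distinguish instances of* MFL *that have a solution with no downward arrow from instances that have no solution at all.*

This contains the theorem of [8]. By rotation it also shows that any three of the four directions give an NP-complete problem, whereas two directions give an easy one.

> **(C)** *Both reductions turn a* 3SAT *formula with $m$ clauses into $O(m^2)$ points. Both* LABEL($S$) *and* MFL *can be solved in $2^{O(\sqrt n)}$ steps, apart from a factor polynomial in the input length.*

Thus a $2^{o(\sqrt n)}$ algorithm for any one of the hard cases would solve 3SAT in time $2^{o(m)}$. The exponential time hypothesis [6] would exclude this. A refutation of that hypothesis has recently been announced (see the note in [2, Section 4.1]), and nothing below depends on it.

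**Easy cases.** When every point has at most two candidates, the problem is an instance of 2SAT, as noted in [4] and [8].

Suppose next that $S$ lies on a horizontal line; the vertical case is similar. Let $\xi_j$ be the abscissa of the center of the $j$th label. Introduce a Boolean variable for the statement "$\xi_j\ge t$," for each possible value $t$ of $\xi_j$, together with the implications that make these statements consistent. Two points constrain each other only if their ordinates differ by less than 1.

If $p_j$ is strictly to the left of such a point $p_k$, we always have $\xi_j-\xi_k<1$. The constraint is therefore $\xi_k\ge\xi_j+1$, which is the conjunction of the implications "$\xi_j\ge t\Rightarrow\xi_k\ge t+1$." If $p_j$ and $p_k$ have the same abscissa, there is no solution unless $S$ has width 1. In that case each label must be rightmost if it is not leftmost, and exactly one of the two must be leftmost. All these conditions are clauses of at most two literals, so we have 2SAT again.

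**Networks.** As in [4] and [8], the hardness proofs use wires that carry one bit between junctions. It is convenient to express the logic by orienting edges, in the manner of Hearn and Demaine [5].

A *network* is a plane graph whose vertices are integer points and whose edges are horizontal or vertical segments. Each vertex is of one of three kinds. A *corner* has two perpendicular edges. A *clause* has three edges. A *fork* has three edges, one called its stem and the other two its branches.

An orientation of the edges is *admissible* if

- every corner and every clause has an outgoing edge, and
- at every fork, the stem is outgoing or both branches are outgoing.

It is *exact* if, in addition, every corner has only one outgoing edge, and every fork with an outgoing stem has both branches incoming.

*From a* 3SAT *formula with $m$ clauses we can construct, in polynomial time, a network of total length $O(m^2)$ that has an exact orientation if the formula is satisfiable, and no admissible orientation otherwise. The directions in which the edges leave the forks and the clauses can be prescribed in advance.*

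For the proof we use Lichtenstein's crossover [11]. This is a fixed formula, with at most three literals per clause, whose incidence graph can be drawn in the plane with four variables $a,b,a',b'$ on the outer face in that order. Values of these four extend to a satisfying assignment if and only if $a=a'$ and $b=b'$.

Form an array of cells with one row for each variable, one column for each occurrence of a literal, and a top row for the clauses. (Grid layouts are used for the same purpose in [1].) Run a chain of copies of each variable along its row, tying neighboring copies together by two 2-literal clauses. Run a similar chain up each column, from the row of its variable to its clause, and insert a crossover wherever two chains cross. Pad short clauses by repeating a literal. The new formula is planar, and it is satisfiable if and only if the old one is. Each of the $O(m^2)$ cells contains a piece from a fixed finite list, joined only to neighboring cells.

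Now replace each variable that has $d$ occurrences by a ring of $d$ forks. One branch of each fork leads to the corresponding clause, while the stem and the other branch lie on the ring. The stem leaves the fork clockwise for a positive occurrence and counterclockwise for a negative one. Draw each of the finitely many pieces on a grid of fixed size, making every bend a corner. Prescribed directions at a fork or clause are obtained by adding bends near it; cyclic order is no obstacle, since the two branches are interchangeable.

Given a satisfying assignment, direct the rings of true variables clockwise and the others counterclockwise. Direct a path between a clause and a fork away from the clause if and only if its literal is true. This orientation is exact.

Conversely, in an admissible orientation a path through corners cannot be outgoing at both ends. So each of the $d$ paths of a ring is incoming at one of its ends, while each of the $d$ forks has at most one incoming ring edge. Hence the ring is directed cyclically, and it defines a truth value. Every clause has an outgoing path. This path is incoming at its fork, whose stem must then be outgoing; thus its literal is true.

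**The hard cases.** Assume now that $S$ has at least three elements and lies on no horizontal or vertical line. Clearly LABEL($S$) is in NP. We shall simulate a network by a set of points.

Translating $S$ moves all labels alike. We may therefore suppose that the bounding box of $S$ is $[0,w]\times[0,h]$, where $0<w,h\le1$, and that position $s$ gives point $P$ the label $P+s+(0,1)^2$. Choose a rational $\gamma>0$ such that all coordinates in $S$ are multiples of $\gamma$, and let $\delta=\gamma/10$. For nonempty $Y\subseteq S$, let $\operatorname{lo}Y$ and $\operatorname{hi}Y$ be the lower left and upper right corners of the bounding box of $Y$. Superscripts denote coordinates, and vectors are compared coordinatewise.

A *northeast link* from the subset $Y$ at a point $P$ to the subset $Z$ at a point $Q$ is a placement of these points such that
$$Q+\operatorname{hi}Z=c-\epsilon,\qquad\text{where}\quad c=P+\operatorname{lo}Y+(1,1)\quad\text{and}\quad \delta/2\le\epsilon^x,\epsilon^y\le\delta. \tag{1}$$
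We call $c$ the *joint*. We require that one of $Y,Z$ have width at most $1-\gamma$, and that one of them have height at most $1-\gamma$. For $s\in Y$ and $t\in Z$, both coordinates of
$$(Q+t)-(P+s)=(1,1)-\epsilon-(s-\operatorname{lo}Y)-(\operatorname{hi}Z-t)$$
then lie between $-1+\gamma-\delta$ and $1-\delta/2$. Hence *no solution has $P$ in $Y$ and $Q$ in $Z$*. Links in the other diagonal directions are defined by reflection. A northeast link read backwards is a southwest link.

A northeast *wire* is a sequence of points $Q_1,Q_2,\ldots$ that are alternately of types H and V. At a point $Q_i$ of type H we cut $S$ by a vertical line into a nonempty left part $N_i$ and a nonempty right part $F_i$. At a point of type V we cut it by a horizontal line into a lower part $N_i$ and an upper part $F_i$. These are the *near* and *far* parts, and the gap between them, measured perpendicular to the cut, is $g_i\ge\gamma$. Each $F_i$ is linked to $N_{i+1}$.

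The links are legal, since H-parts have width at most $1-\gamma$ and V-parts have height at most $1-\gamma$. Consequently, if $Q_1$ is in its far part, so is every later point.

A wire has two standard labelings. In the *outgoing* one, each H-point takes a lowest position of $F_i$ and each V-point takes a leftmost position of $F_i$. In the *incoming* one, each H-point takes a highest position of $N_i$ and each V-point takes a rightmost position of $N_i$. The two trade names when the wire is read from its other end.

Let us locate these labels. Suppose that $N_1$ is entered by a northeast link with joint $c_0$, and put
$$b_i=Q_i+\operatorname{hi}N_i,\qquad c_i=Q_i+\operatorname{lo}F_i+(1,1).$$
Then $b_i\ge c_{i-1}-(\delta,\delta)$. Since $w,h\le1$, we have $c_i-b_i\ge(1+g_i,0)$ for type H and $c_i-b_i\ge(0,1+g_i)$ for type V. Two steps therefore gain at least $1+\gamma-2\delta$ in each coordinate, and
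$$b_{i+1}\ge b_i-(\delta,\delta),\qquad b_j\ge b_i+(1,1)\quad\text{for }j\ge i+2. \tag{2}$$
Moreover, the lower left corner $z_j$ of any label of $Q_j$ satisfies $z_j\ge b_j-(1,1)$.

In the outgoing labeling, if $Q_i$ has type H, then
$$z_j^x\ge c_{i-1}^x+g_i-2\delta\qquad\text{for all }j\ge i. \tag{3}$$
For $j=i$ this holds because $z_i^x\ge b_i^x+g_i$. For $j>i$ it suffices to show that $z_j^x\ge b_{i+1}^x-1$, because $b_{i+1}^x-1\ge b_i^x+g_i-\delta$. When $j=i+2$ this follows from $z_j^x\ge b_j^x$ and (2); for the other $j$ it follows from $z_j^x\ge b_j^x-1$ and (2). The same inequality holds in the $y$ coordinate when $Q_i$ has type V.

Now the outgoing label of a V-point $Q_{i-1}$ has its right side exactly at $c_{i-1}^x$, so by (3) all later labels lie to its right. Similarly, all labels after an H-point lie above its label. Thus *the outgoing labels of a wire are disjoint*, and by symmetry so are the incoming ones.

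Unless stated otherwise, we cut the first two points at each end of a wire so that their near parts, as seen from that end, are single columns (type H) or single rows (type V). In the incoming labeling we then have $z_1=b_1$, $z_2=b_2$, and $z_j\ge b_1$ for $j\ge3$. Combining this with (2) and (3), we find that all labels of the wire lie in the following regions, with an error of at most $2\delta$ in each bound:
$$\begin{array}{lll}
\text{incoming:}&x>c_0^x,&y>c_0^y;\\
\text{outgoing, }Q_1\text{ of type H:}&x>c_0^x+g_1,&y>c_0^y-1;\\
\text{outgoing, }Q_1\text{ of type V:}&x>c_0^x-1,&y>c_0^y+g_1.
\end{array}\tag{4}$$
If $Q_1$ has type V and $N_1$ is not a single row, the only change is that the incoming bound on $y$ drops by the height of $N_1$.

Each vertex of the network will be represented by one point, its *center*, which we place at the origin for the moment. Subsets of $S$ at the center, called *ports*, are linked to the first points of the wires. In an arbitrary solution we call a wire *outgoing* at an end if its first point from that end is in its far part. A wire cannot be outgoing at both ends, and it must be outgoing if the center takes a position in its port.

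All separations exhibited below are at least $\gamma>4\delta$, so the errors in (4) can be ignored.

We begin with the clause. Let $R$ be the rightmost column of $S$, let $T$ be its top row, and let $M=S\setminus(R\cup T)$. After applying a symmetry of the square, we may assume that $T\setminus R$ and $M$ are both nonempty.

To see this, note first that one of the two extreme columns can be removed so as to leave at least two rows. Otherwise $S$ would lie in one row, if it has three or more columns, or would have just two elements, if it has two columns. Reflect so that this column is $R$. If the top or bottom row has an element outside $R$, reflect so that it is the top row, and we are done. If not, those two rows are single elements of $R$, and interchanging the axes does the job.

Let $r$ be the largest ordinate in $R$, let $(\alpha,\beta)=\operatorname{hi}M$, and let $\tau$ be the largest abscissa in $T\setminus R$. Then
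$$\alpha,\tau\le w-\gamma,\qquad\beta\le h-\gamma,\qquad r\le h.$$
The clause has three wires, whose links are legal by these inequalities and whose regions are given by (4):

| port | direction | first point | joint | incoming | outgoing |
|---|---|---|---|---|---|
| $R$ | SE | V | $(w+1,r)$ | $x>w+1,\ y<r$ | $x>w,\ y<r-\gamma$ |
| $M$ | SW | H | $(\alpha,\beta)$ | $x<\alpha,\ y<\beta$ | $x<\alpha-\gamma,\ y<\beta+1$ |
| $T\setminus R$ | NW | V | $(\tau,h+1)$ | $x<\tau,\ y>h+1$ | $x<\tau+1,\ y>h+1+\gamma$ |

The ports cover $S$, so every solution has an outgoing wire here.

Conversely, give the three wires standard labelings, at least one of them outgoing. The SE and SW wires are separated horizontally, and the NW wire is above both. It remains to label the center.

- If the SE wire is outgoing, use position $(w,r)$. The SE wire is below this label and the SW wire is to its left. The NW wire is to its left when incoming and above it when outgoing.
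- If the SE wire is incoming and the SW wire is outgoing, use a rightmost position of $M$. The SE wire is to the right, the SW wire is to the left, and the NW wire is above.
- If only the NW wire is outgoing, use any position of $T\setminus R$. The SE wire is to the right, the SW wire is below, and the NW wire is above.

Next comes the fork. Let $K=S\setminus R$ and $(\kappa,\lambda)=\operatorname{hi}K$. Let $g$ be the gap between $T$ and the next row of $S$, and let $r_0$ be the least ordinate in $R$. Put
$$R'=\{s\in R: s^y<r_0+g\},$$
and let $r'$ be the largest ordinate in $R'$. Thus $\kappa\le w-\gamma$ and $r'\le r_0+g-\gamma$. The stem goes southwest and the branches go northeast and southeast. As an exception to our convention, the first point $Q$ of the NE branch has far part $T$; its near part $S\setminus T$ has height at most $1-g$.

| port | direction | first point | joint | incoming | outgoing |
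|---|---|---|---|---|---|
| $K$ | SW | V | $(\kappa,\lambda)$ | $x<\kappa,\ y<\lambda$ | $x<\kappa+1,\ y<\lambda-\gamma$ |
| $R$ | NE | V | $(w+1,r_0+1)$ | $x>w+1,\ y>r_0+g$ | $x>w,\ y>r_0+1+g$ |
| $R'$ | SE | V | $(w+1,r')$ | $x>w+1,\ y<r'$ | $x>w,\ y<r'-\gamma$ |

Suppose that the stem is not outgoing in some solution. Then the center takes a position $s\in R$, so the NE branch is outgoing and $Q$ takes a position $t\in T$. We claim that $s\in R'$, so that the SE branch is outgoing too.

If not, $R$ has at least two elements, and $\operatorname{hi}(S\setminus T)=(w,h-g)$. Equation (1) gives
$$(Q+t)-s=\bigl(1-\epsilon^x-(w-t^x),\ \ 1-\epsilon^y-(s^y-r_0-g)\bigr).$$
Both coordinates lie in $[-\delta,\,1-\delta/2]$. The two labels overlap, a contradiction.

Both exact states of the fork can be realized. If the stem is incoming and the branches are outgoing, give the center position $(w,r')$. The stem lies to the left of the center's label and of both branches; one branch is above that label and the other is below it. If the stem is outgoing and the branches are incoming, give the center a highest position of $K$. The stem is below its label, and both branches are to the right of the label and the stem. The branches are separated because $r'\le r_0+g-\gamma$.

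A corner is made like a fork, with the NE branch omitted and with $R'$ replaced by $R$, so that $r'$ becomes $r$. Its two ports cover $S$, and the two labelings just described still work. The other three kinds of corner are obtained by making this construction for a reflected or transposed copy of $S$ and mapping it back.

It remains to make the wires meet. Use one fixed vertical cut and one fixed horizontal cut for all wire points except the two at each end, and start with $\epsilon=(\frac34\delta,\frac34\delta)$ in every link. Two ordinary steps of a northeast wire then advance by a fixed vector $u$ in the open northeast quadrant. Two steps of a northwest wire advance by a fixed vector $v$ in the open northwest quadrant.

Take a network whose forks and clauses have the shapes just constructed, when its axes are read as $u$ and $v$. Put the center for vertex $(i,j)$ at $\Lambda(iu+jv)$, where $\Lambda$ is a large integer constant. Give an edge of length $\ell$ a wire of $2\Lambda\ell$ or $2\Lambda\ell+1$ points, as the types at its ends demand. The wire misses its destination by a vector from a finite set that does not depend on $\Lambda$ or $\ell$. Spread this discrepancy equally over $\Lambda$ of its links. For large $\Lambda$, every $\epsilon$ stays within the range allowed by (1).

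Every wire stays within a distance independent of $\Lambda$ from the segment joining its two centers. So, for large $\Lambda$, labels can interfere only if they belong to the same wire, to wires with a common center, or to a wire and one of its centers. We have checked all these cases. Therefore an exact orientation yields a solution.

Conversely, given a solution, direct each edge away from the end at which its wire is outgoing, and arbitrarily if there is no such end. The resulting orientation is admissible.

The instance has $O(m^2)$ points, boundedly many in any unit square. All overlaps and clearances that we used are at least $\delta/2$, so any coincident points can be moved slightly apart on a fixed finer grid. This completes the proof of (A).

The same margin shows that the unsolvable instances remain unsolvable when all labels are shrunk toward their points by a fixed factor close to 1. So for every hard $S$ there is a constant greater than 1 within which the largest feasible label size is NP-hard to approximate.

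**Three directions.** We turn to MFL. Two labels clash exactly when their centers differ by at most 1 in each coordinate. The following facts, and their mirror images, are immediate.

1. A point one or two units directly above $p$ forbids an upward arrow at $p$.
2. If $p$ points right, then $p+(2,1)$ cannot point left or down, and $p+(3,1)$ cannot point left.
3. Suppose that any two points of a set differ by at least 2 in some coordinate, and that no two differ by $(2,0)$. Then we get a solution by letting them all point right, or all point left.

A northeast wire now consists of *main points* separated by steps $(2,1)$ and $(3,1)$; the other directions are mirror images. The first two steps at each end are of the shorter kind. Each main point has two *guards*, two units above it and two units below it, except for the first three main points at each end. These have only the upper guard if the wire climbs away from that end, and only the lower guard if it descends.

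Call a wire *outgoing* at an end if its first main point has a horizontal arrow directed away from that end. By facts 1 and 2, this arrow propagates through the next two main points and through all the doubly guarded ones. So a wire cannot be outgoing at both ends. In its two standard labelings, all its main points and guards point the same horizontal way; these labelings are legal by fact 3.

The junctions are shown below, with `*` for main points, `o` for guards, and `C` for a center at the origin.

```
      fork                 U-turn              clause
. . . . . . . . .        o . . . .        . . . . . . . o .
. . . . . . . . o        . . o . .        . . . . . o . . .
. . . . . . o . .        * . . . o        . . . . . . . * .
. . . . o . . . *        . . * . .        . . . . . * . . .
. . . . . . * . .        . . . . *        . . z . . . . . .
. . . . C . . . .        . . . . *        . . . . C . . . .
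. . * . . . * . .        . . * . .        . . * . . . * . .
* . . . o . . . *        * . . . o        * . . . . . . . *
. . o . . . o . .        . . o . .        . . o . . . o . .
o . . . . . . . o        o . . . .        o . . . . . . . o
```

In the fork, the center has guards at $(0,\pm2)$. The stem runs southwest from $(-2,-1)$, and the branches run northeast from $(2,1)$ and southeast from $(2,-1)$. The center must point left or right. By facts 1 and 2, the stem is outgoing in the first case and both branches are outgoing in the second.

In an exact state all arrows of the fork agree, and fact 3 applies. Indeed, the columns $x=\pm2$ contain only odd ordinates, and the two branches lie in $y\ge1$ and $y\le-1$. Deleting the northeast branch gives one kind of corner, and reflecting that corner in the horizontal axis gives a second.

The other two corners are the U-turn and its mirror image. Here a southwest wire starts at $(0,0)$ and a northwest wire starts at $(0,1)$. These two points must have horizontal arrows, and they cannot both point right; so one wire is outgoing. If the wires have opposite standard labelings, the labels of these two points are legal. Every other pair of points from different wires differs by at least 2 in ordinate.

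The clause has a center and one extra point $z=(-2,1)$. Its wires run southwest from $(-2,-1)$, southeast from $(2,-1)$, and northeast from $(1,2)$. Consider the four possible arrows at the center.

- If it points left or down, then $(-2,-1)$ cannot point right. That point lies between $z$ and its own guard, so it points left.
- If it points right, facts 1 and 2 make $(2,-1)$ point right.
- If it points up, its label $(0,1)$ prevents $(1,2)$ from pointing left or down, and the guard at $(1,4)$ prevents it from pointing up.

In each case some wire is outgoing.

Conversely, give the three wires standard labelings. Their points and label centers then lie in these regions:

| wire | points | labels | labels if outgoing |
|---|---|---|---|
| SW | $x\le-2,\ y\le-1$ | $x\le-1,\ y\le-1$ | $x\le-3$ |
| SE | $x\ge2,\ y\le-1$ | $x\ge1,\ y\le-1$ | $x\ge3$ |
| NE | $x\ge1,\ y\ge2$ | $x\ge0,\ y\ge2$ | $x\ge2$ |

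Give $z$ the label $(-3,1)$. Choose an outgoing wire, and give the center the label $(-1,0)$, $(1,0)$, or $(0,1)$ according as it is the SW, SE, or NE wire. The table shows that no two labels clash and that no label center is within distance 1 of another label's point. No arrow points down.

Finally, assemble the network as before, with $u=(5,2)$ and $v=(-5,2)$. The vectors $(2,1)$ and $(3,1)$ form a basis of $\mathbf Z^2$, and their sum is $u$. So any integer vector at bounded distance from $\Lambda\ell u$ is a sum of $\Lambda\ell+O(1)$ steps of each kind. Alternating the steps, with boundedly many exceptions, keeps the wire near its segment. An exact orientation now gives a solution without downward arrows, and any solution gives an admissible orientation. This proves (B), again with $O(m^2)$ points.

**Divide and conquer.** Kučera, Mehlhorn, Preis, and Schwarzenecker [10] gave subexponential algorithms for the four-corner rule. A standard separator argument proves the bound in (C) for every $S$, even if some candidates have been deleted from each point. This includes MFL, after we halve all coordinates and delete the candidates that are too close to other points.

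Cut the plane into $2\times2$ cells. A label stays within distance 1 of its point in each coordinate. So we may reject any instance with more than 16 points in a cell, and points separated by a whole row or column of cells do not interact.

Find the first column from the left at which the running total of points exceeds $n/8$, and do the same from the right, the top, and the bottom. These four lines bound a block, inclusively, that contains at least $n/2$ points and hence at least $n/32$ cells. The block has at least $\sqrt{n/32}$ rows or at least that many columns. One of these rows or columns, extended across the plane, holds at most $\sqrt{32n}$ points, and it has at most $7n/8$ points on each side.

Try all labelings of the points in that row or column, delete the candidates they exclude, and solve the two sides independently. Apart from polynomial factors, the running time satisfies $t(n)\le2\,|S|^{\sqrt{32n}}\,t(7n/8)$. Hence $t(n)=2^{O(\sqrt n)}$.

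**Further work.** Statement (A) covers every finite rule in which labels touch or cover their points, but the proof uses both of those hypotheses. Finiteness supplies the gap $\gamma$ that keeps the labels of a wire apart, so sliding rules are not classified here. The bounds $w,h\le1$ allow a single label to exclude an entire part of $S$, so rules that put labels at a distance from their points are not classified either. I expect that every finite set of at least three positions, not on a horizontal or vertical line, is hard however widely it is spread, but I have not been able to prove this.
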